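\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Quasi-local rigidity of dynamical extreme black holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the absence of trapped surfaces determines the horizon geometry of an extreme black
hole, with no assumption of stationarity or axisymmetry. The tool is a pair of surface integral
identities for the second variation of the null expansion. In any dimension, under the dominant
energy condition, a rotating extreme trapping horizon which is null and future complete has a
rotational Killing vector. With Maxwell and massless scalar fields, an extreme trapping horizon
either solves the near-horizon equations or ends within an explicit affine time. In four
dimensions and with spherical topology, the first alternative is the extreme Kerr-Newman horizon.
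We apply this to event horizons at late times and to the singularity theorem for marginally outer
trapped surfaces.
\end{abstract}
\maketitle

\section{Introduction}

In recent years it has been established that extreme black holes arise dynamically. After the
discovery of the horizon instability and of Aretakis' constant \cite{Aretakis}, black holes which
become extreme at late times were found numerically \cite{MRT} and then constructed rigorously in
spherical symmetry \cite{AKU}. Extreme horizons can also form in a finite time \cite{KU} (see
Ref.~\cite{Czimek} for the Kerr case). Such spacetimes have no global Killing vector from which to
read off a surface gravity. A criterion that remains available is Israel's \cite{Israel}: there
are no trapped surfaces just behind the horizon.

Shiromizu, Yamada and Tanabe \cite{SYT} built this criterion into their definition of the extreme
trapping horizon, on which the outgoing expansion and its first ingoing variation vanish. They
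obtained integral identities in four dimensions from the Gauss-Bonnet theorem, and argued
heuristically that the horizon should be shear free and should have a symmetry. The causal
character of the horizon, the rotating case, higher dimensions and the relation to Aretakis'
constant were left open. Similar first order conditions were studied in
Refs.~\cite{BF,Mars,Jaramillo}. They leave free functions in the horizon geometry. The extreme
Kerr-Newman geometry is known to follow if one adds axisymmetry and equality in the
area--angular momentum--charge inequality \cite{GJR}.

Much more is known for degenerate Killing horizons. Dunajski and Lucietti \cite{DL} proved that a
rotating one in vacuum has a rotational Killing vector. Together with the axisymmetric
classification \cite{LP}, this gives the uniqueness of the extreme Kerr horizon. The result was
extended to four-dimensional Einstein-Maxwell theory by Colling, Katona and Lucietti \cite{CKL},
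and the Killing vector was obtained for any matter obeying the null energy condition by Colling
\cite{Colling}. Kami\'nski and Szereszewski \cite{KS} traced it to the Raychaudhuri equation in the
near-horizon spacetime. All these theorems start from the near-horizon equations, which say that
the transverse extrinsic curvature of the horizon is stationary.

In this paper we remove the stationarity assumption. We derive two identities for the integral $I$
of the \emph{second} ingoing variation of the expansion, and show that $I\ge0$ when trapped
surfaces are absent. For general matter this yields the rotational Killing vector
(Theorem~\ref{t1}), with the Killing vector of Refs.~\cite{DL,Colling} as the stationary special
case. For Maxwell and massless scalar fields we find the exact law
\begin{equation*}
I(v)=I(0)-2\Delta\, v ,
\end{equation*}
where $v$ is the affine time and the constant $\Delta$ is the squared norm of the failure of the
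near-horizon equations (Theorem~\ref{t2}). These equations are thus a consequence of Israel's
criterion. We deduce a uniqueness theorem for extreme trapping horizons (Theorem~\ref{t3}) and for
the late-time limits of event horizons without trapped surfaces (Theorem~\ref{t4}). We also
sharpen the singularity theorem for marginally outer trapped surfaces \cite{EGP,CG,GL}. In
four-dimensional vacuum, only an extreme Kerr horizon section or a flat torus can escape it
(Theorem~\ref{t5}).

The plan is the following. Section II treats non-expanding horizons and contains the integral
identities. Section III deals with general extreme trapping horizons, expanding event horizons and
the singularity theorem. Section IV summarizes the results and lists what remains open.

\section{Dynamical extreme black holes with non-expanding horizons}

Throughout, the spacetime is smooth and time oriented, has dimension $n+2\ge4$, and satisfies the
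null energy condition. A \emph{surface} is a closed connected spacelike submanifold of dimension
$n$ with future directed null normals $L$ (outgoing) and $N$ (ingoing). It is \emph{outer trapped}
if the expansion $\theta_+$ of $L$ is negative everywhere, and \emph{marginal} if $\theta_+=0$. We
say that outer trapped surfaces \emph{accumulate} at $S$ if $S$, with its outgoing normal, is a
$C^\infty$ limit of them. The \emph{inside} of a hypersurface transverse to $N$ is the side into
which $N$ points.

\subsection{Extreme surfaces}

Let $S$ be a surface with given normals $L,N$, and let $H$ be the outgoing null hypersurface
through $S$. We use double null coordinates,
\begin{equation}
g=-2\Gamma\,du\,dv+h_{ij}(dx^i-b^idv)(dx^j-b^jdv),\qquad
L=\partial_v+b^i\partial_i,\qquad N=\partial_u . \label{metric}
\end{equation}
On $H$, $v$ is the affine parameter with $v=0$ and $Lv=1$ on $S$. On the ingoing null hypersurface
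through $S$, $u$ is any function with $u=0$ and $Nu=1$ on $S$. Both are extended as optical
functions. The $x^i$ are carried first along the generators of $H$ and then along $N$. These
coordinates cover a two-sided neighbourhood of any compact part of $H=\{u=0\}$ before focal points
occur, and $b=0$ and $\partial_v\Gamma=0$ on $H$. The sections of $H$ of constant $v$ are denoted
by $S_v$.

Let $D_i$ and ${\cal R}_{ij}$ be the covariant derivative and the Ricci tensor of $h$, and let
$\chi^\pm_{ij}$ be the second fundamental forms of $L$ and $N$, with traces $\theta_\pm$. We set
\begin{equation*}
\omega_i=-\Gamma^{-1}g(\nabla_iL,N),\qquad \tau_i=-\Gamma^{-1}g(\nabla_iN,L),\qquad
K=[N,L]=\partial_ub .
\end{equation*}
Since $L/\Gamma$ and $N/\Gamma$ are gradients, we have
\begin{gather}
\nabla_LL=(L\log\Gamma)L,\qquad \nabla_NN=(N\log\Gamma)N,\qquad
\nabla_NL=\Gamma\tau,\qquad \nabla_LN=\Gamma\omega, \label{conn}\\
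\omega+\tau=D\log\Gamma,\qquad K=\Gamma(\tau-\omega)=D\Gamma-2\Gamma\omega=2\Gamma\tau-D\Gamma .
\label{K}
\end{gather}
A rescaling of $L$ changes $\omega$ by a gradient. We call $S$ \emph{rotating} if $\omega$ is not
a gradient, and then $K\not\equiv0$. For the Einstein tensor we write
\begin{gather*}
G_{++}=G(L,L),\qquad G_{--}=G(N,N),\qquad j^+_i=G(L,\partial_i),\qquad j^-_i=G(N,\partial_i),\\
\rho=\Gamma^{-1}G(L,N)=\tfrac12h^{ij}R_{ij},\qquad P_{ij}=G_{ij}+\rho h_{ij},\qquad
V=\tfrac12{\cal R}-\rho .
\end{gather*}
The Raychaudhuri equations are
\begin{equation}
L\theta_+=(L\log\Gamma)\theta_+-W_+,\qquad N\theta_-=(N\log\Gamma)\theta_--W_-,\qquad
W_\pm=|\chi^\pm|^2+G_{\pm\pm}\ge0 . \label{ray}
\end{equation}

If $S$ is marginal, the variation of its expansion along $\alpha L+\beta N$ is \cite{AMS}
\begin{equation}
\delta\theta_+=-\alpha W_++{\cal L}\beta,\qquad
{\cal L}\beta=\Gamma\bigl[D^2\beta+2\tau\cdot D\beta+(D\cdot\tau+|\tau|^2-V)\beta\bigr].
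\label{var}
\end{equation}
An elliptic operator of this kind and its adjoint share a real simple principal eigenvalue, with
positive eigenfunctions (Lemma 4.1 of Ref.~\cite{AMS}). Multiplying $N$ by the eigenfunction of
$\Gamma^{-1}{\cal L}$, we arrange that $\partial_u\theta_+=-\lambda\Gamma$ on $S$ with a constant
$\lambda$. We call $S$ \emph{extreme} if $\lambda=0$, that is,
\begin{equation}
\theta_+=0,\qquad \Gamma^{-1}\partial_u\theta_+=D\cdot\tau+|\tau|^2-V=0 . \label{ext}
\end{equation}
These are the conditions of Ref.~\cite{SYT}. On a 2-sphere, the integral of the second one is the
identity $\int(\rho+|\tau|^2)dS=4\pi$ found there.

We may still rescale $L$, which changes $\Gamma$ arbitrarily and leaves $\tau$ fixed. On an
extreme surface we take for $\Gamma$ the positive solution of the adjoint equation
$D\cdot(D\Gamma-2\Gamma\tau)=0$. Then
\begin{equation}
D\cdot K=0,\qquad {\cal L}\beta=D\cdot(\Gamma D\beta+K\beta), \label{bal}
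\end{equation}
and we call the normals \emph{balanced}. They are unique up to constant factors. The kernel of
${\cal L}$ consists of the constants, and its range consists of the functions with zero integral.
On a degenerate Killing horizon this is the normalization of Lucietti and Reall \cite{LR}, and $K$
is the vector field of Ref.~\cite{DL}.

For an extreme surface with balanced normals we define
\begin{equation}
I=\int_S\partial_u^2\theta_+\,dS . \label{I}
\end{equation}
To see its meaning, consider the surface $u=\epsilon+\epsilon^2w(x)$ in the hypersurface $v=0$.
Its outgoing expansion is
\begin{equation}
\epsilon^2\Bigl(\tfrac12\partial_u^2\theta_++{\cal L}w\Bigr)+O(\epsilon^3). \label{graph}
\end{equation}
As ${\cal L}w$ has zero integral, $I$ does not depend on how $u$ is extended off $S$. Moreover, we
can choose $w$ so that the bracket equals the constant $I/2A$, where $A$ is the area of $S$. The
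sign of the expansion is then that of $I$, for both signs of $\epsilon$. This proves part (c) of
the following lemma. Part (b) follows by using the surfaces $u=\pm\epsilon$, and part (a) is
Lemma 5.2 of Ref.~\cite{AM}.

\begin{lemma}\label{lem}
Outer trapped surfaces accumulate at $S$ in each of the following cases:
(a) $\theta_+\le0$ and $\theta_+\not\equiv0$;
(b) $S$ is marginal but not extreme;
(c) $S$ is extreme and $I<0$.
In case (c) they accumulate both from inside and from outside $H$, and they can be taken to lie on
the ingoing null hypersurface through $S$.
\end{lemma}

\subsection{The surface integrals at the horizon}

Suppose now that $H$ is \emph{non-expanding}, that is, $\theta_+=0$ on $H$ for $0\le v<v_1$. We
also suppose that $S=S_0$ is extreme, with balanced normals. By Eq.~(\ref{ray}), $\chi^+$ and
$G_{++}$ vanish on $H$. For a unit vector $e$ tangent to the surfaces of constant $u$ and $v$, the
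vector $k_\epsilon=L+\epsilon e+(\epsilon^2/2\Gamma)N$ is null, and therefore
\begin{equation}
G_{++}+2\epsilon j^+(e)+\epsilon^2P(e,e)+\frac{\epsilon^3}{\Gamma}j^-(e)
+\frac{\epsilon^4}{4\Gamma^2}G_{--}\ge0 \label{nec}
\end{equation}
for all $\epsilon$. We use this first at $u=0$, and then at order $u^2$ with $\epsilon$ an
arbitrary multiple of $u$. On $H$ we find
\begin{equation}
j^+=0,\qquad P\ge0,\qquad j^-(e)^2\le P(e,e)\,G_{--},\qquad
\bigl(\partial_uj^+(e)\bigr)^2\le\tfrac12P(e,e)\,\partial_u^2G_{++}. \label{ineq}
\end{equation}
Since $G_{++}$ attains its minimum on $H$, we also have $\partial_uG_{++}=0$ and
$\partial_u^2G_{++}\ge0$ there.

We need the following equations on $H$ (cf.\ Ref.~\cite{ABL}), in which $R$ is the scalar
curvature of the spacetime:
\begin{gather}
\partial_vh=0,\qquad \partial_v\omega=j^+=0, \label{s1}\\
\partial_v\chi^-_{ij}=\Gamma E_{ij},\qquad
E_{ij}:=D_{(i}\omega_{j)}+\omega_i\omega_j-\tfrac12{\cal R}_{ij}+\tfrac12R_{ij}, \label{s2}\\
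\partial_u\chi^+_{ij}-\partial_v\chi^-_{ij}=D_{(i}K_{j)}, \label{s3}\\
a:=\partial_v\partial_u\log\Gamma
=\Gamma\bigl(2\omega\cdot\tau-|\tau|^2+V-\rho+\tfrac12R\bigr). \label{s4}
\end{gather}
They are obtained as follows. For $Y,Z$ tangent to $H$ we have $\nabla_ZL=\omega(Z)L$ with
$\omega(L)=0$. Hence $R(Y,Z)L=d\omega(Y,Z)L$, and a trace gives Eq.~(\ref{s1}). Differentiating
$\chi^-_{ij}=g(\nabla_iN,\partial_j)$ along $L$ and using Eq.~(\ref{conn}) gives
$\Gamma(D_i\omega_j+\omega_i\omega_j)+g(R(L,\partial_i)N,\partial_j)$. By the Gauss equation with
$\chi^+=0$, the symmetric part of the last term is $\Gamma(R_{ij}-{\cal R}_{ij})/2$, which proves
Eq.~(\ref{s2}). Equation (\ref{s3}) follows from $2\chi^+=\partial_vh+\mbox{\pounds}_bh$ and
$2\chi^-=\partial_uh$. Finally, Eq.~(\ref{conn}) gives
$g(R(L,N)N,L)=-\Gamma a+\Gamma^2(2\omega\cdot\tau-|\tau|^2)$. The trace defining the Ricci tensor
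shows that the same quantity equals $\Gamma R_{ab}L^aN^b-\Gamma^2V$. With
$R_{ab}L^aN^b=\Gamma(\rho-R/2)$ we get Eq.~(\ref{s4}).

In particular $h,\Gamma,\omega,\tau$ and $K$ do not depend on $v$. Since $\partial_uW_+=0$ on $H$,
one $u$-derivative of the first Raychaudhuri equation gives $\partial_v\partial_u\theta_+=0$. Thus
every $S_v$ is extreme with balanced normals, and $V$ and $\rho$ do not depend on $v$. The trace of
Eq.~(\ref{s3}) then gives
\begin{equation}
\partial_v\theta_-=0 . \label{thm}
\end{equation}
The trace-free part of $\chi^-$ is still allowed to grow. This is the difference between $H$ and a
degenerate Killing horizon.

Next we take two $u$-derivatives of the same Raychaudhuri equation. Since $\theta_+=O(u^2)$, while
$b$ and $L\log\Gamma$ are $O(u)$, the result on $H$ is
$\partial_v\partial_u^2\theta_+=-\partial_u^2W_+$. Writing $I(v)$ for the integral (\ref{I}) on
$S_v$, we arrive at the first identity,
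\begin{equation}
\frac{dI}{dv}=-\int_{S_v}\Bigl(2|\partial_u\chi^+|^2+\partial_u^2G_{++}\Bigr)dS\le0 .
\label{id1}
\end{equation}
In a near-horizon spacetime, the Raychaudhuri equation of the neighbouring null hypersurfaces was
used in a related way in Ref.~\cite{KS}.

The second identity comes from the area $A(u,v)$ of the coordinate surfaces. We have
$\partial_vA=\int\theta_+dS$ and $\theta_+=O(u^2)$, so that $I=\partial_u^2\partial_vA$ on $H$.
The second Raychaudhuri equation gives
\begin{equation*}
\partial_u^2A=\int\bigl(\theta_-\partial_u\log\Gamma+\theta_-^2-W_-\bigr)dS .
\end{equation*}
We differentiate this along $H$, where $\theta_-$ and $dS$ are independent of $v$, and obtain
\begin{equation}
I+\frac{d{\cal W}}{dv}=\int_{S_v}a\,\theta_-\,dS,\qquad
{\cal W}(v):=\int_{S_v}\bigl(|\chi^-|^2+G_{--}\bigr)dS . \label{id2}
\end{equation}

The relation to Aretakis' constant can be read off at this point. On $H$ the wave equation
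$\Box\phi=0$ becomes
\begin{equation}
2\partial_v\partial_u\phi+\theta_-\partial_v\phi=D\cdot(\Gamma D\phi)-K\cdot D\phi . \label{wave}
\end{equation}
By Eqs.~(\ref{bal}) and (\ref{thm}), $\int_{S_v}(2\partial_u\phi+\theta_-\phi)dS$ is conserved.
Thus Aretakis' constant and the identity of Ref.~\cite{SYT} both come from Eq.~(\ref{ext}). This is
an instance of Aretakis' characterization of conservation laws by the kernel of an elliptic
operator \cite{Aretakis2}.

\subsection{Symmetry of the horizon}

Assume that $H$ is future complete ($v_1=\infty$), that $I$ is bounded below, and that $R$ is
bounded on $H$. Then $a$ is bounded. So is $P$, because $P\ge0$ and
$h^{ij}P_{ij}=(n+2)\rho-nR/2$.

The bound on $R$ is automatic if $T_{ab}=G_{ab}+\Lambda g_{ab}$ satisfies the dominant energy
condition for some constant $\Lambda$. Indeed, $T(k_\epsilon,k_{-\epsilon})\ge0$ gives
$P(e,e)\le2(\rho-\Lambda)$ at order $\epsilon^2$, and $\rho$ does not depend on $v$.

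Let $\|\cdot\|$ be the $L^2$ norm on $S_v$ and put $m=-dI/dv\ge0$. The two identities give
\begin{equation}
\int_0^\infty m\,dv<\infty,\qquad \|\partial_u\chi^+\|^2\le\tfrac12m,\qquad
\|\chi^-\|^2\le{\cal W}=O(v). \label{bounds}
\end{equation}
We integrate Eq.~(\ref{s3}) from $0$ to $v$. Its right-hand side does not depend on $v$, so the
Cauchy-Schwarz inequality yields
\begin{equation*}
v\,\|D_{(i}K_{j)}\|\le\Bigl(\frac v2\int_0^vm\,dv'\Bigr)^{1/2}
+{\cal W}(v)^{1/2}+{\cal W}(0)^{1/2}=O(v^{1/2}).
\end{equation*}
Letting $v\to\infty$, we see that $K$ is a Killing vector of $h$.

We next show that $K$ preserves $\rho$. The Bianchi identities
$\nabla^a(G_{ab}L^b)=G^{ab}\nabla_aL_b$ and $\nabla^a(G_{ab}N^b)=G^{ab}\nabla_aN_b$ read
\begin{align}
\Gamma L\rho&=-(N+\theta_-)G_{++}+D\cdot(\Gamma j^+)+K\cdot j^+-\Gamma P^{ij}\chi^+_{ij},
\label{b1}\\
\Gamma N\rho&=-(L+\theta_+)G_{--}+D\cdot(\Gamma j^-)-K\cdot j^--\Gamma P^{ij}\chi^-_{ij}.
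\label{b2}
\end{align}
The $u$-derivative of Eq.~(\ref{b1}) on $H$ is
\begin{equation}
\Gamma(\partial_v\partial_u\rho+K\cdot D\rho)=-\partial_u^2G_{++}+D\cdot(\Gamma\partial_uj^+)
+K\cdot\partial_uj^+-\Gamma P^{ij}\partial_u\chi^+_{ij}. \label{b3}
\end{equation}
Fix a smooth function $\zeta(x)$ and put
\begin{equation*}
q(v)=\int_{S_v}\zeta\,\Gamma\,\partial_u\rho\,dS,\qquad
c=\int_S\zeta\,\Gamma\,K\cdot D\rho\,dS .
\end{equation*}
We multiply Eq.~(\ref{b3}) by $\zeta$, integrate by parts and use Eq.~(\ref{ineq}). This gives
$|dq/dv+c|\le C(m+m^{1/2})$ with a constant $C$, and hence $q=-cv+O(v^{1/2})$. The same steps
applied to Eq.~(\ref{b2}) give
\begin{equation*}
q=-\frac{d}{dv}\int_{S_v}\zeta\,G_{--}\,dS+O({\cal W}^{1/2}),
\end{equation*}
so that $\int_0^vq\,dv'=O(v^{3/2})$ by Eq.~(\ref{bounds}). The two estimates are compatible only
if $c=0$. Since $\zeta$ is arbitrary, $K\cdot D\rho=0$, and therefore $K\cdot DV=0$.

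It remains to treat $\Gamma$ (see Refs.~\cite{Colling,KS} for this step in the stationary case).
With $y=\Gamma^{1/2}$, Eqs.~(\ref{K}), (\ref{ext}) and (\ref{bal}) give
\begin{equation*}
D^2y-Vy+\frac{|K|^2}{4y^3}=0 .
\end{equation*}
We differentiate this along $K$, which preserves $h$, $V$ and $|K|^2$. For $s=K\cdot D\log y$ we
find $D\cdot(y^2Ds)=|K|^2s/y^2$. Multiplication by $s$ and integration give
$\int(y^2|Ds|^2+|K|^2s^2/y^2)dS=0$. Hence $s=0$ wherever $K\ne0$, and so everywhere. Thus $K$
preserves $\Gamma$, and by Eq.~(\ref{K}) it preserves $\omega$. Finally, Eqs.~(\ref{s2}) and
(\ref{s3}) now give $\partial_u\chi^+=\Gamma E$. We have proved the following.

\begin{theorem}\label{t1}
Let $H$ be a future complete non-expanding null hypersurface with an extreme section $S$. Suppose
that $R$ is bounded on $H$, as is the case under the dominant energy condition. If $I(v)$ is
bounded below, then
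\begin{equation*}
\mbox{\pounds}_Kh=0,\qquad \mbox{\pounds}_K\omega=0,\qquad K\cdot D\Gamma=K\cdot D\rho=0,\qquad
\int_0^\infty\|\Gamma E\|^2dv<\infty .
\end{equation*}
If $S$ is rotating, the Killing vector $K$ is not zero. If $I(v)$ is not bounded below, outer
trapped surfaces accumulate at every sufficiently late $S_v$, both from inside and from outside.
\end{theorem}

The last statement follows from the monotonicity of $I$ and Lemma~\ref{lem}(c). On a degenerate
Killing horizon we may take the Killing generator as the balanced $L$, and then $I$ and $R$ do not
depend on $v$. The existence of the Killing vector in Refs.~\cite{DL,Colling} is this special case.

\subsection{Maxwell and massless scalar fields}

We now consider the Einstein-Maxwell-scalar system with an arbitrary cosmological constant,
\begin{equation}
R_{ab}=2F_{ac}F_b{}^c+\partial_a\phi\,\partial_b\phi+\frac1n(2\Lambda-F_{cd}F^{cd})g_{ab},\qquad
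dF=0,\qquad\nabla^aF_{ab}=0,\qquad\Box\phi=0 . \label{ems}
\end{equation}
Here $H$ need not be complete. We put $f^+_i=F(L,\partial_i)$, $f^-_i=F(N,\partial_i)$,
$\Psi=\Gamma^{-1}F(N,L)$ and $B_{ij}=F_{ij}$. Then $G_{++}=2|f^+|^2+(L\phi)^2$ and
$G_{--}=2|f^-|^2+(\partial_u\phi)^2$.

On $H$ we therefore have $f^+=0$ and $\partial_v\phi=0$, and the Maxwell equations give
$\partial_vB=0$ and $\partial_v\Psi=0$. It follows that $R$ and
\begin{equation}
R_{ij}=2B_{ik}B_j{}^k+D_i\phi D_j\phi+\frac1n\bigl(2\Lambda+2\Psi^2-B_{kl}B^{kl}\bigr)h_{ij}
\label{Rij}
\end{equation}
do not depend on $v$. The same is then true of $E_{ij}$ and $a$. The components
$dF(N,L,\partial_i)=0$ and $\nabla_aF^{ai}=0$ of the Maxwell equations on $H$ are
\begin{equation*}
\partial_vf^-_i-\partial_uf^+_i=D_i(\Gamma\Psi)-K^jB_{ji},\qquad
\partial_vf^-_i+\partial_uf^+_i=D^j(\Gamma B_{ji})-K_i\Psi .
\end{equation*}
Adding them, and using Eqs.~(\ref{K}) and (\ref{wave}), we get
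\begin{align}
\partial_vf^-_i&=\tfrac12\Gamma M_i,& M_i&:=(D_i+2\omega_i)\Psi+(D^j+2\omega^j)B_{ji},
\label{M}\\
\partial_v\partial_u\phi&=\tfrac12\Gamma Z,& Z&:=D^2\phi+2\omega\cdot D\phi . \label{Z}
\end{align}
Thus $\chi^-$, $f^-$ and $\partial_u\phi$ are affine functions of $v$, and ${\cal W}(v)$ is a
polynomial of degree at most two. Its coefficient of $v^2$ is
\begin{equation}
\Delta=\int_S\Gamma^2\Bigl(|E|^2+\tfrac12|M|^2+\tfrac14Z^2\Bigr)dS . \label{Delta}
\end{equation}
The right-hand side of Eq.~(\ref{id2}) is constant, so $dI/dv=-2\Delta$.

The number $\Delta$ is the same on every section of $H$, whether or not $v$ is constant on it. The
reason is that $h,\omega,\Psi,B$ and $\phi$ agree on all sections when these are identified along
the generators, so that the same $L$ and $\Gamma$ are balanced on all of them. We also note that
$Z=0$ forces $\phi$ to be constant on $S$, by the maximum principle. With Lemma~\ref{lem}(c) we
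obtain the following.

\begin{theorem}\label{t2}
Let $H$ be a non-expanding null hypersurface with an extreme section $S$ in a solution of
Eq.~(\ref{ems}). Then
\begin{equation}
I(v)=I(0)-2\Delta\,v . \label{law}
\end{equation}
If $\Delta>0$, outer trapped surfaces accumulate from both sides at every section $S_v\subset H$
with $v>I(0)/2\Delta$. If $\Delta=0$, then $\phi$ is constant on $H$, the transverse data
$\chi^-$, $f^-$ and $\partial_u\phi$ do not depend on $v$, and $E_{ij}=0$ and $M_i=0$.
\end{theorem}

In terms of $X=-2\omega$, the equations $E_{ij}=0$ and $M_i=0$ read
\begin{equation}
{\cal R}_{ij}=\tfrac12X_iX_j-D_{(i}X_{j)}+R_{ij},\qquad
(D^j-X^j)B_{ji}=-(D_i-X_i)\Psi , \label{nhe}
\end{equation}
with $R_{ij}$ given by Eq.~(\ref{Rij}). These are the near-horizon equations of a degenerate
Killing horizon. For $n=2$ and $S$ orientable, their solutions are completely known (Theorems 1.1
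and 1.2 of Ref.~\cite{CKL}, and the static classification recalled there). If $X$ is not a
gradient, $S$ is a sphere and $(h,X,\Psi,B)$ are the data of an extreme Kerr-Newman horizon with
cosmological constant $\Lambda$. If $X$ is a gradient, then $X=0$, the fields $\Psi$ and $B$ are
covariantly constant, and $h$ has constant curvature.

For $\Lambda=0$ the second case is an extreme Reissner-Nordstr\"om sphere or a flat torus. From
now on we count the non-rotating spheres among the \emph{extreme Kerr-Newman sections}.

\section{General cases}

So far the horizon was assumed to be null and non-expanding. We now treat three situations in which
this is not assumed.

\subsection{Extreme trapping horizon}

Following Ref.~\cite{SYT}, we call a hypersurface ${\cal H}=\bigcup_tS_t$, with $t$ in an
interval, an \emph{extreme trapping horizon} if
\begin{enumerate}
\item[(i)] every leaf $S_t$ is an extreme surface;
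\item[(ii)] ${\cal H}$ is nowhere tangent to $N$ and nowhere timelike;
\item[(iii)] outer trapped surfaces do not accumulate from inside at any cross section of
${\cal H}$.
\end{enumerate}
Condition (iii) is our precise form of the requirement that the inside is not trapped. Tangency to
$N$ is also discarded in Ref.~\cite{SYT}. The exclusion of timelike parts is ours, and we comment
on it below.

Let $z=\alpha L+\beta N$ be the normal field of the leaves which is tangent to ${\cal H}$ and
carries leaves to leaves, with $L$ and $N$ balanced. By (ii) we may take $\alpha>0$. All leaves are
marginal, so Eq.~(\ref{var}) gives ${\cal L}\beta=\alpha W_+$. The left-hand side has zero
integral and the right-hand side is non-negative. Hence, as in the analysis of marginal tubes in
Ref.~\cite{AMS},
\begin{equation}
\chi^+=0,\qquad G_{++}=0,\qquad \beta=\beta(t). \label{shear}
\end{equation}
So ${\cal H}$ is null along the whole leaf if $\beta(t)=0$, and spacelike along the whole leaf
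otherwise. If $\beta\equiv0$, then ${\cal H}$ is a non-expanding null hypersurface. In this case
(iii) and Lemma~\ref{lem}(c) give $I\ge0$, and Sec.~II applies.

Now let Eq.~(\ref{ems}) hold, and suppose that $\beta(t_0)\ne0$. Near $S_{t_0}$ the vector $L$ is
transverse to ${\cal H}$ and points to the inside. The outgoing null hypersurfaces of the leaves
therefore foliate a neighbourhood of $S_{t_0}$. By Eq.~(\ref{ray}), they have $\theta_+\le0$
inside ${\cal H}$.

If $\theta_+$ were negative at inside points arbitrarily close to $S_{t_0}$, we could apply
Lemma~\ref{lem}(a) to sections through these points which converge to $S_{t_0}$. This would
contradict (iii). Thus $\theta_+\equiv0$ in the inner part of a neighbourhood of $S_{t_0}$.

We take for $u$ a label of these null hypersurfaces, with $u=0$ on $S_{t_0}$. By continuity
$\partial_u\theta_+=0$ on $S_{t_0}$, so we can scale $L$ to be balanced and introduce the
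coordinates (\ref{metric}). For small $v\ge0$ the hypersurface $u=0$ is non-expanding and
$I(v)=0$. Equation (\ref{law}) then gives $\Delta=0$ on $S_{t_0}$. That a foliation by
non-expanding horizons leads to the near-horizon equation was first observed in Ref.~\cite{PLJ}.

The balanced normals can be chosen continuously in $t$, because principal eigenvalues are simple.
Hence $\Delta=0$ on the closure of $\{t:\beta(t)\ne0\}$. On each remaining interval ${\cal H}$ is
null and non-expanding, and $\Delta$ is the same on all leaves up to the constant scalings of the
normals. Unless $\beta\equiv0$, such an interval has an endpoint at which $\Delta=0$. This proves
the main result.

\begin{theorem}\label{t3}
Let ${\cal H}$ be an extreme trapping horizon.
\begin{enumerate}
\item[(a)] The outgoing shear and $G_{++}$ vanish on ${\cal H}$, and the causal character of
${\cal H}$ is constant on each leaf.
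\item[(b)] Suppose that ${\cal H}$ is null and future complete, and that $R$ is bounded on it (for
instance, the dominant energy condition holds). Then each rotating leaf has a non-zero Killing
vector which preserves $\omega$.
\item[(c)] In a solution of Eq.~(\ref{ems}), one of the following holds. Either every leaf solves
the near-horizon equations (\ref{nhe}) with constant $\phi$; or ${\cal H}$ is null, $\Delta>0$,
and, starting from any leaf, ${\cal H}$ contains no section $S_v$ with $v>I(0)/2\Delta$.
\end{enumerate}
In particular, let ${\cal H}$ have spherical leaves in a four-dimensional solution of
Eq.~(\ref{ems}). If it is somewhere spacelike, or if it is null and future complete, then every
leaf is an extreme Kerr-Newman section.
\end{theorem}

We add three remarks. The first concerns the definition. If $\theta_-<0$ on the leaves, then by
Eq.~(\ref{thm}) all the outer trapped surfaces used above have $\theta_-<0$. It is then enough in
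(iii) to exclude surfaces that are trapped in Penrose's sense. Also, parts (a) and (c) remain true
for horizons with timelike parts if (iii) is imposed on both sides. The only change in the proof is
that $L$ then points to the outside.

Secondly, the first order conditions (\ref{ext}) alone give no rigidity. Let $h_0$ be the unit
round metric on $S^2$, and let $\omega$ be any one-form with $\int|\omega|_0^2\,dS_0=4\pi$. Then
$D_0^2\sigma=1-D_0\cdot\omega-|\omega|_0^2$ has a solution, and $h=e^{2\sigma}h_0$ satisfies
${\cal R}/2=D\cdot\omega+|\omega|^2$. Choose $\Gamma>0$ with $D\cdot K=0$. By Eq.~(\ref{K}),
\begin{equation*}
\Gamma(D\cdot\tau+|\tau|^2)-\Gamma(D\cdot\omega+|\omega|^2)=D\cdot K=0,
\end{equation*}
so Eq.~(\ref{ext}) holds with $\rho=0$. Together with $\chi^+=0$, these are admissible data for
the vacuum characteristic initial value problem \cite{Rendall}. They contain free functions.
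Theorem~\ref{t2} shows that all of them, apart from the extreme Kerr data, produce outer trapped
surfaces if the horizon lasts long enough.

Thirdly, completeness is not needed for the momentarily static slices considered in
Ref.~\cite{SYT}. Suppose that Eq.~(\ref{ems}) holds and that a leaf $S$ lies in a slice with
vanishing extrinsic curvature. Then $\chi^-$ is proportional to $\chi^+$ on $S$. By the momentum
constraint, $G_{--}$ is proportional to $G_{++}$. Hence $\chi^-$, $f^-$ and $\partial_u\phi$ vanish
on $S$. In the null case ${\cal W}=\Delta v^2$, and Eq.~(\ref{id2}) gives $I(0)=0$. So $\Delta=0$
as soon as ${\cal H}$ extends to the future of $S$ at all. Since $\omega$ is a gradient on such a
slice, for $n=2$ and $\Lambda=0$ a spherical leaf is round and has area $4\pi Q^2$. Here $Q^2$ is
the sum of the squares of the electric and magnetic charges.

\subsection{Event horizon at late times}

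The event horizons of Refs.~\cite{MRT,AKU} are in general expanding, and become extreme only in the
limit. To treat this situation without symmetry, let $H\simeq[1,\infty)\times S$ be a smooth null
hypersurface with affine parameter $v\in[1,\infty)$. We suppose that the Gaussian null coordinates
\begin{equation}
g=2dv\Bigl(dr+rX_idx^i+\tfrac12r^2Ydv\Bigr)+h_{ij}dx^idx^j \label{gnc}
\end{equation}
cover a region ${\cal U}=\{v\ge1,\ |r|v<\delta\}$ for some $\delta>0$. The coefficients depend on
all the coordinates.

Let $\Phi_\mu(v,r,x)=(\mu v,r/\mu,x)$. We say that $H$ has \emph{bounded geometry} if
$\Phi_\mu^*g$ and its inverse are bounded with all their derivatives on each compact subset of
$\{v>0,\ |r|v<\delta\}$, uniformly for large $\mu$. For solutions of Eq.~(\ref{ems}) we require
the same of $\Phi_\mu^*F$ and $\Phi_\mu^*\phi$. This holds for the Kerr-Newman black holes, extreme
or not. It allows the $k$-th $r$-derivatives of $h,X,Y$ and $\phi$ to grow like $v^k$, which is
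faster than the rate $v^{k-1}$ of the Aretakis instability.

Suppose that $H$ has bounded geometry and that no surface in ${\cal U}$ which is a graph over $S$
is outer trapped. By the Arzel\`a-Ascoli theorem, any sequence $\mu\to\infty$ has a subsequence
along which the rescaled fields converge smoothly on compact sets. The limit $g_\infty$ has the
form (\ref{gnc}) and satisfies the null energy condition. If Eq.~(\ref{ems}) holds, it holds in
the limit as well.

The generators of $H$ are future complete and have no focal points, so Eq.~(\ref{ray}) implies
$\theta_+\ge0$. The area element is therefore non-decreasing and bounded on each generator, and it
converges as $v\to\infty$. Consequently $\{r=0\}$ is a future complete non-expanding null
hypersurface of $g_\infty$. The scalar curvature of $g_\infty$ is bounded on it, because that of
$g$ is bounded on $H$.

A graph which is outer trapped for $g_\infty$ is outer trapped for $\Phi_\mu^*g$ when $\mu$ is far
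enough along the subsequence. Hence $g_\infty$ has no such graph. By Lemma~\ref{lem}(b), the
section $\{r=0,\ v=1\}$ is extreme for $g_\infty$, and by Lemma~\ref{lem}(c) we have $I\ge0$ to its
future. Its data are the limit of the data of the sections $v=\mu$ of $H$. Theorems \ref{t1} and
\ref{t2} now give the following.

\begin{theorem}\label{t4}
Let $H$ have bounded geometry, and let ${\cal U}$ contain no outer trapped graph over $S$. Then
every sequence of sections $v=\mu_k\to\infty$ has a subsequence along which $(h,\omega)$ converge
smoothly. Each limit is the data of an extreme surface, and it has a non-zero Killing vector if it
is rotating. In a solution of Eq.~(\ref{ems}), each limit of $(h,\omega,\Psi,B)$ solves the
near-horizon equations after a rescaling of $L$. In four dimensions with $S=S^2$, it is an extreme
Kerr-Newman section.
\end{theorem}

In the last case, with $\Lambda=0$, the final area $A_\infty$ and the conserved charges fix the
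limiting metric up to isometry. The area of the event horizon obeys
\begin{equation}
A_{\rm EH}(v)\le A_\infty=\sqrt{(8\pi J)^2+(4\pi Q^2)^2},
\end{equation}
where $J$ is the angular momentum of the limit. In spherical symmetry $J=0$, and we recover the
inequality $A_{\rm EH}\le4\pi Q^2$ which Ref.~\cite{SYT} took from the numerical work \cite{MRT}.

\subsection{Singularity theorem}

Let the spacetime be globally hyperbolic, with a spacelike Cauchy surface $\Sigma$. Let
$S\subset\Sigma$ be a surface which separates $\Sigma$ into closed regions $\Sigma_-$ and
$\Sigma_+$, where $\Sigma_+$ is not compact and $L$ points towards $\Sigma_+$. We use two known
facts.
\begin{enumerate}
\item[(A)] If $S$ is outer trapped, the spacetime is future null geodesically incomplete
(Theorem 7.1 of Ref.~\cite{AMMS}).
\item[(B)] If $S$ is marginal and the spacetime is future null complete, the outgoing null
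geodesics from $S$ form a totally geodesic null hypersurface $H$ (Theorem 7.1 of
Ref.~\cite{EGP}).
\end{enumerate}
Accordingly, a marginal $S$ is known to force incompleteness if it is strictly stable, if
$\chi^+\not\equiv0$, or if the generic condition holds on one of its outgoing geodesics \cite{CG}.
Further rigidity was obtained in Ref.~\cite{GL} when the spacetime is also past null complete and
$\Sigma_-$ is also non-compact. We need neither of these two assumptions.

Let $S$ be marginal and let the spacetime be future null complete. By (B), $W_+=0$ on $S$. If
$\lambda\ne0$, Eq.~(\ref{var}) with $\beta=\pm1$ deforms $S$ within $\Sigma$ into an outer trapped
surface, contrary to (A). So $S$ is extreme.

Suppose that $I(v)<0$ for some $v>0$. By Lemma~\ref{lem}(c) there is an outer trapped surface $S'$
on the ingoing null hypersurface through $S_v$, slightly to the past of $S_v$. We adapt Penrose's
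argument to the achronal boundary ${\cal B}=\partial J^+(\Sigma_-\cup S')$. Each point of
${\cal B}$ outside $\Sigma_-\cup S'$ lies on a null geodesic in ${\cal B}$ which leaves $S$ along
$L$, or leaves $S'$ along one of its two null normals.

The outgoing geodesics from $S$ and the ingoing geodesics from $S'$ cross on $S_v$, so both
families leave ${\cal B}$ there. The outgoing geodesics from $S'$ reach focal points within a
bounded affine distance, and leave ${\cal B}$ no later than that. Hence
${\cal B}\setminus\Sigma_-$ lies in a compact set.

Project ${\cal B}$ to $\Sigma$ along a timelike vector field. The image is closed by the
compactness just shown. It is open because ${\cal B}$ is an achronal topological hypersurface
without boundary. So the image is all of $\Sigma$ and $\Sigma_+$ is compact, which is a
contradiction. Thus $I\ge0$ on $H$, and Theorems \ref{t1} and \ref{t2} give the following.

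\begin{theorem}\label{t5}
Let $S\subset\Sigma$ be a marginal surface as above. The spacetime is future null geodesically
incomplete in each of the following cases.
\begin{enumerate}
\item[(a)] The dominant energy condition holds, $S$ is rotating, and its induced metric has no
non-zero Killing vector.
\item[(b)] Equation (\ref{ems}) holds, and there is no scaling of $L$ for which the data on $S$
solve the near-horizon equations (\ref{nhe}) with constant $\phi$.
\end{enumerate}
In particular, in a four-dimensional solution of Eq.~(\ref{ems}) with $\Lambda=0$, an orientable
$S$ forces incompleteness unless it is an extreme Kerr-Newman section or a flat torus.
\end{theorem}

Unlike the generic condition, the conditions on $S$ can be checked from the initial data on $S$
alone. The flat torus does occur, in the flat spacetime $\mathbb R^{1,1}\times T^2$.

\section{Summary and discussion}

The identities of Ref.~\cite{SYT} use the first variation of the expansion, and they leave free
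functions in the horizon geometry. We have shown that the second variation obeys two further
identities, Eqs.~(\ref{id1}) and (\ref{id2}), which hold in any dimension and with rotation. When
trapped surfaces are absent, they force the rotational symmetry of a complete rotating horizon.
With Maxwell and massless scalar fields they force the full near-horizon equations, and so the
extreme Kerr-Newman geometry for spherical horizons in four dimensions. Any other extreme trapping
horizon of that system ends within the affine time $I(0)/2\Delta$. The same mechanism identifies
the late-time limits of event horizons without trapped surfaces, and the possible exceptions to the
singularity theorem for marginal surfaces.

Our conclusions concern the data on the horizon. They do not say that the surrounding spacetime is
stationary, and higher transverse derivatives may still grow, as they do in the Aretakis
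instability. The converse implication also fails for general matter, since a degenerate Killing
horizon can have trapped surfaces just behind it \cite{KU}.

Several questions remain. Bounded geometry is a hypothesis in Theorem~\ref{t4}, and deriving it
from initial data without symmetry is a nonlinear stability problem which we have not addressed. We
do not know whether an extreme Kerr-Newman section can really occur in a future null complete
spacetime of the kind considered in Theorem~\ref{t5}. In higher dimensions our results reduce the
problem to Eq.~(\ref{nhe}), whose solutions have not been classified.

\end{document}
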